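# Buffer-Aided Relaying with Adaptive Link Selection: The Optimal Throughput–Delay Tradeoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a source that reaches its destination through a half-duplex decode-and-forward relay with a buffer. Zlatanov, Schober, and Popovski found the optimal link selection policy for this network when buffer size and delay are unlimited. We extend their theorem to a buffer of size $B$ and to an average delay $D$. With non-causal channel knowledge and divisible time slots, we obtain the maximum throughput exactly, for every $B$, every $D$, and every stationary ergodic fading process. With causal channel knowledge and undivided slots, we prove that the smallest possible throughput loss decays as $B^{-2}$ and $D^{-2}$, determine both constants, and attain them with an explicit policy. These asymptotic results allow correlated fading, under mixing and smoothness conditions that cannot be omitted. Finally, we show that predicting the channel for $o(B^2)$ slots leaves the leading term of the finite-buffer loss unchanged, whereas predicting it for many more than $B^2\ln B$ slots divides that term by six.

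## I. Introduction

A half-duplex relay that stores data can wait for good fading states on each of its links. Zlatanov, Schober, and Popovski [1] developed this idea for the three-node decode-and-forward network. Their main result [1, Theorem 3] states that, without buffer or delay constraints, the maximum throughput $\tau_{\max}$ is attained by comparing the ratio of the instantaneous link capacities with a fixed threshold. For the constrained problem, [1] proposed two heuristic protocols and left the optimum open. The protocol analyzed there guarantees a loss of order $1/D$ at average delay $D$. Further delay limited protocols appeared in [2]–[4], and the optimal finite-buffer policy for on-off fading was found in [5]. For continuous fading with adaptive rates, we are not aware of an earlier determination of the optimal loss.

More is known for related problems. For the power–delay tradeoff of a single link, Berry and Gallager [6] proved an inverse-square lower bound, which Neely [7] matched up to a logarithmic factor. For Markovian queues with controlled arrivals, a limiting drift control problem was studied in [8], and the inverse-square order was established over all policies in [9]. For following a Brownian path within a strip at minimum energy, the optimal causal control and its cost were found in [10]. The non-causal problem was solved in [11] by means of truncated variation. The constants $\pi^2$ and $\pi^2/6$ below, and the tangent shape of our finite-buffer control, originate in these two Brownian results.

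In this paper, we first solve the relay problem exactly for non-causal channel state information (CSI), allowing a slot to be divided between the two links. We then return to the undivided slots of [1] and prove matching achievability and converse bounds. The leading terms of the optimal loss are as follows, where $\Lambda$ is an explicit constant of the fading process.

| | Buffer size $B$ | Average delay $D$ |
|---|---|---|
| Causal CSI | $\pi^2\Lambda/B^2$ | $1.8936\ldots\,\Lambda/(\tau_{\max}D)^2$ |
| Non-causal CSI | $\pi^2\Lambda/(6B^2)$ | $0.2929\ldots\,\Lambda/(\tau_{\max}D)^2$ |

These statements are proved for the discrete-time queue itself, and the converses cover all policies.

Section II describes the model. Section III gives the exact solution, and Section IV the optimal tradeoffs. Section V evaluates them in an example, and Section VI concludes. The proofs are in the Appendix.

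## II. System Model

### A. Channel Model

As in [1], the source is backlogged and has no direct link to the destination. Transmit powers are fixed. In slot $i\in\mathbb Z$, the source-relay and relay-destination links have signal-to-noise ratios (SNRs) $s(i)$ and $r(i)$, and capacities
$$S_i=\log_2(1+s(i)),\qquad R_i=\log_2(1+r(i)).$$
The process $(s(i),r(i))$ is stationary and ergodic with finite means. The two links may be dependent. We put $Z_i=S_i+R_i$, and note that $\Pr\{Z_i>x\}\le C2^{-x/2}$ by Markov's inequality.

Throughout, $c$ and $C$ are positive constants that do not depend on the buffer size or the delay. We write $x^\pm=\max\{\pm x,0\}$ and $[x]_0^B=\min\{x^+,B\}$, and set $0/0=0$.

### B. Link Adaptive Transmission Protocol

In slot $i\ge1$, a policy chooses a link selection variable $d_i\in\{0,1\}$ and the numbers of bits $a_i$ and $b_i$ sent by the source and the relay, subject to
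$$0\le a_i\le(1-d_i)S_i,\qquad 0\le b_i\le d_iR_i,\qquad Q_i=Q_{i-1}+a_i-b_i\in[0,B].\tag{1}$$
Here $B\le\infty$, and $Q_i=0$ for $i\le0$. A policy has *look-ahead* $n$ if its decision in slot $i$ depends only on the channel in slots $j\le i+n$ and on independent randomness. Thus $n=0$ means causal CSI, and $n=\infty$ means non-causal CSI.

We also consider the relaxation $d_i\in[0,1]$, which we call *slot splitting*. The buffer constraint is then imposed only at slot boundaries.

### C. Throughput and Delay

The throughput and the average queue length are
$$\tau=\liminf_{N\to\infty}\frac1N\sum_{i=1}^NEb_i,\qquad \bar Q=\limsup_{N\to\infty}\frac1N\sum_{i=1}^NEQ_i.\tag{2}$$
Following [1], we measure the average delay by $\bar Q/\tau$, in accordance with Little's law. Let $\tau_n(B,D)$ be the supremum of $\tau$ over policies with look-ahead $n$, buffer size $B$, and $\bar Q\le D\tau$. The last constraint is absent if $D=\infty$. Let $\tau_{\rm sp}(B,D)$ be the corresponding supremum with non-causal CSI and slot splitting.

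### D. Delay Unconstrained Relaying

For $\mu\in\mathbb R$, define
$$G_i(\mu)=\max\{\mu S_i,(1-\mu)R_i\},\qquad X_i(\mu)=\begin{cases}S_i&\text{if }\mu S_i>(1-\mu)R_i,\\-R_i&\text{otherwise.}\end{cases}\tag{3}$$
The function $G_i$ is convex with left derivative $X_i(\cdot)$. It is the maximum of $\mu a_i+(1-\mu)b_i$ under the first two constraints in (1), with or without slot splitting.

The *threshold rule with level $\mu$* selects the source if $\mu S_i>(1-\mu)R_i$, and the relay otherwise. The selected node sends as much as the link and the buffer permit. Hence
$$Q_i=[Q_{i-1}+X_i(\mu)]_0^B=Q_{i-1}+X_i(\mu)+u_i-v_i,\tag{4}$$
where $u_i=(Q_{i-1}+X_i(\mu))^-$ is the *underflow* and $v_i=(Q_{i-1}+X_i(\mu)-B)^+$ is the *overflow*. The decision threshold of [1] is $\rho=\mu/(1-\mu)$. In this notation, [1, Theorem 3] uses a level $\mu^*$ with $EX_i(\mu^*)=0$ and attains
$$\tau_{\max}=\min_{0\le\mu\le1}EG_i(\mu).\tag{5}$$

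## III. Adaptive Link Selection with Non-Causal CSI

### A. Problem Formulation

We charge a price $\lambda\ge0$ per stored bit and slot. For a given channel realization, let
$$V_N=\max\Big\{\sum_{i=1}^N(b_i-\lambda Q_{i-1}):\ \text{(1) holds with }d_i\in[0,1]\Big\}.\tag{6}$$
The solution is expressed through a family of queues with $q_0(\mu)=0$ and
$$q_i(\mu)=[\tilde q_i(\mu)]_0^B,\qquad \tilde q_i(\mu)=q_{i-1}(\mu-\lambda)+X_i(\mu).\tag{7}$$
Thus $q_i(\mu)$ is the queue of a threshold rule whose level rises by $\lambda$ per slot and equals $\mu$ in slot $i$. Its output and underflow in that slot are
$$b_i(\mu)=\min\{R_i,q_{i-1}(\mu-\lambda)\}\,1\{\mu Z_i\le R_i\},\qquad u_i(\mu)=\tilde q_i(\mu)^-.\tag{8}$$

### B. Maximum Throughput and Optimal Policy

**Theorem 1.** *Let $0\le B\le\infty$ and $\lambda\ge0$. For every channel realization, the maximum in (6) is attained with $Q_N=0$, and*
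$$V_N=\sum_{i=1}^N\Big[\frac{S_iR_i}{S_i+R_i}+\int_0^1b_i(\mu)\,d\mu\Big].\tag{9}$$
*The limit $\bar b(\mu)=\lim_iEb_i(\mu)$ exists. With non-causal CSI and slot splitting, the supremum of $\tau-\lambda\bar Q$ is*
$$J(B,\lambda)=E\Big\{\frac{S_iR_i}{S_i+R_i}\Big\}+\int_0^1\bar b(\mu)\,d\mu.\tag{10}$$
*In particular, $\tau_{\rm sp}(B,\infty)=J(B,0)$. If $\Pr\{S_iR_i>0\}>0$ and $0<D<\infty$, then*
$$\tau_{\rm sp}(B,D)=\inf_{0\le\lambda<1/D}\frac{J(B,\lambda)}{1-\lambda D}.\tag{11}$$

*Proof:* See Appendix A. ∎

**Remark 1.** For $\lambda=0$, $\bar b(\mu)$ is the throughput of the fixed-threshold rule with buffer size $B$. The optimum is therefore $E\{S_iR_i/Z_i\}$ plus the average throughput of that rule over all levels in $[0,1]$. For $B=\infty$, this sum equals $\tau_{\max}$, which recovers the throughput of [1, Theorem 3].

**Remark 2.** An optimal schedule is obtained backwards from $Q_N=0$. Given $Q_i$, choose a level $\mu_i$ at which the nondecreasing step function $\tilde q_i$ takes or jumps across the value $Q_i$. Write $Q_i=Q_{i-1}+\Delta_i$, where $Q_{i-1}$ lies between the one-sided limits of $q_{i-1}$ at $\mu_i-\lambda$, and $\Delta_i$ lies between those of $X_i$ at $\mu_i$. Then transmit at full rates, with $(1-d_i)S_i-d_iR_i=\Delta_i$. This is a threshold rule that splits a slot only in case of a tie.

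### C. Undivided Time Slots

Slot splitting can be removed at a small cost in buffer space.

**Lemma 1.** *Let $Z_{\max}>0$. Every schedule with slot splitting and $Q_N=0$ can be converted into a schedule with $d_i\in\{0,1\}$ and $Q_N=0$. The conversion increases each $Q_i$ by at most $4Z_{\max}$ and loses at most $4Z_{\max}+\sum_{i=1}^N Z_i1\{Z_i>Z_{\max}\}$ delivered bits. Consequently, for $B\ge4Z_{\max}$,*
$$J(B-4Z_{\max},0)-E\{Z_i1\{Z_i>Z_{\max}\}\}\le\tau_\infty(B,\infty)\le J(B,0).\tag{12}$$

*Proof:* See Appendix B. ∎

## IV. Delay Limited Transmission

### A. Assumptions and Throughput Loss

Let $\alpha(k)$ be the supremum of $|\Pr\{\mathcal A\cap\mathcal B\}-\Pr\{\mathcal A\}\Pr\{\mathcal B\}|$ over events $\mathcal A$ determined by the channel in slots $i\le0$ and events $\mathcal B$ determined by the channel in slots $i\ge k$. We assume the following.

**(A1)** $\alpha(k)=O(k^{-p})$ for every $p$.

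**(A2)** There are $\mu^*\in(0,1)$ and $\kappa\in(0,\infty)$ such that $m(t)\triangleq EX_i(\mu^*+t)=\kappa t+o(t)$ for $t\to0$, with $m(0)=0$.

Assumption (A1) holds for slot-by-slot independent fading, for Gauss–Markov fading, and for fading modulated by a finite irreducible aperiodic Markov chain. Assumption (A2) concerns a single slot and is verified for Rayleigh fading in Section IV-D. We abbreviate $X_i=X_i(\mu^*)$ and define
$$\sigma^2=\sum_{k\in\mathbb Z}E\{X_0X_k\},\qquad \Lambda=\frac{\sigma^4}{2\kappa}.\tag{13}$$
We assume $\sigma>0$, which is automatic for slot-by-slot independent fading.

Put $\Delta_i=a_i-b_i$ and
$$\ell_i=G_i(\mu^*)-b_i-\mu^*\Delta_i,\qquad H_i(t)=G_i(\mu^*+t)-G_i(\mu^*).\tag{14}$$
Since the $\Delta_i$ telescope, the long-run mean of $\ell_i$ is the throughput loss. The maximum property of $G_i(\mu^*+t)$ gives
$$\ell_i\ge t\Delta_i-H_i(t)\qquad\text{for all }t.\tag{15}$$
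In particular, $\ell_i\ge0$.

### B. Asymptotically Optimal Causal Policy

For a large scale parameter $L$, put
$$K=\lceil L^{1/20}\rceil,\qquad w=L/K,\qquad \vartheta=K^2/L.$$
Let $-\gamma_0=-2.3381\ldots$ be the largest zero of the Airy function $\operatorname{Ai}$. We use one of two designs.

1. *Buffer design:* $B=L$, and $\psi(q)=\sin\big(\pi(q-w)/(L-2w)\big)$ on $I=(w,L-w)$.
2. *Delay design:* $B=KL$, and $\psi(q)=\operatorname{Ai}\big((q-w)/L-\gamma_0\big)$ on $I=(w,B]$.

In both cases, set
$$\theta(q)=\vartheta\tanh\Big(\frac{\sigma^2\psi'(q)}{\kappa\vartheta\,\psi(q)}\Big),\qquad q\in I,\tag{16}$$
with $\theta=\vartheta$ to the left of $I$ and $\theta=-\vartheta$ to its right. In slot $i$, the policy applies the threshold rule with level
$$\mu_i=\mu^*+\theta(Q_{i-K}).\tag{17}$$
The lag $K$ makes the level almost independent of the current channel state.

**Theorem 2.** *Under the assumptions of Section IV-A, as $B\to\infty$ and $D\to\infty$, respectively,*
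$$\tau_{\max}-\tau_0(B,\infty)\sim\frac{\pi^2\Lambda}{B^2},\qquad \tau_{\max}-\tau_0(\infty,D)\sim\frac{4\gamma_0^3}{27}\,\frac{\Lambda}{\tau_{\max}^2D^2}.\tag{18}$$
*Policy (17) attains the first relation with the buffer design, and the second with the delay design for a suitable $L\sim3\tau_{\max}D/(2\gamma_0)$. The relations remain valid for $\tau_n$ if $n=o(B^2)$ and $n=o(D^2)$, respectively.*

*Proof:* See Appendices C–E. ∎

### C. The Value of Channel Prediction

Let $W$ be a two-sided standard Brownian motion, and put
$$\gamma_\infty=E\max_{t\in\mathbb R}\{W(t)-t^2/4\}=1.2551\ldots$$
The numerical value follows by scaling from $E\max_t\{W(t)-t^2/2\}=0.99619\ldots$, computed in [12].

**Theorem 3.** *Under the assumptions of Section IV-A, suppose that $n/(B^2\ln B)\to\infty$ and $n/(D^2\ln D)\to\infty$, respectively. The case $n=\infty$ is included. Then*
$$\tau_{\max}-\tau_n(B,\infty)\sim\frac{\pi^2\Lambda}{6B^2},\qquad \tau_{\max}-\tau_n(\infty,D)\sim\frac{4\gamma_\infty^3}{27}\,\frac{\Lambda}{\tau_{\max}^2D^2}.\tag{19}$$

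*Proof:* See Appendix F. ∎

**Remark 3.** Non-causal CSI does not increase the unconstrained throughput [1]. Under a constraint, it asymptotically divides the loss by $6$ for a finite buffer, and by $(\gamma_0/\gamma_\infty)^3\approx6.46$ for a finite delay. Neither factor depends on the fading statistics.

**Remark 4.** Ergodicity cannot replace (A1). Let the two links be independent and Rayleigh faded. Redraw each SNR independently at the epochs of its own stationary renewal process, whose inter-renewal time $U$ is aperiodic with finite mean. For integer $B$, consider a window of $2B$ slots without renewals in which $S_i\ge1$ and $R_i<\mu^*Z_i/2$. There, (15) with $t=-\mu^*/2$ gives $\sum\ell_i\ge\mu^*B/2$. Every policy therefore loses at least $c\,(E(U-2B)^+)^2$ per slot, which can tend to zero arbitrarily slowly.

Nor can (A2) be omitted. If the pairs $(S_i,R_i)$ are independent and uniform on $\{(1,0),(0,1)\}$, Theorem 1 gives the loss $1/(2B+2)$ for integer $B$.

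### D. Rayleigh Fading

For independent Rayleigh links with mean SNRs $\Omega_S$ and $\Omega_R$, the capacities have densities
$$p_j(x)=\frac{\ln2}{\Omega_j}\,2^x e^{-(2^x-1)/\Omega_j},\qquad x>0,\quad j\in\{S,R\}.$$
The function $EX_i(\mu)=E\{Z_i1\{R_i<\mu Z_i\}\}-ER_i$ increases continuously from $-ER_i$ to $ES_i$ on $[0,1]$. The substitution $(S_i,R_i)=((1-\mu)z,\mu z)$ shows that it has a positive continuous derivative on $(0,1)$. Hence (A2) holds with
$$\kappa=\int_0^\infty z^2p_S((1-\mu^*)z)\,p_R(\mu^*z)\,dz.\tag{20}$$
If the fading is slot-by-slot independent and $\Omega_S=\Omega_R$, then $\mu^*=1/2$ and
$$\tau_{\max}=E\max\{S_i,R_i\},\qquad \sigma^2=E\max\{S_i^2,R_i^2\},\qquad \kappa=8\int_0^\infty x^2p_S(x)^2\,dx.$$

## V. Numerical Results

Consider the last example with $\Omega_S=\Omega_R=\Omega\to0$. Measuring rates in units of $\Omega/\ln2$, we have $\tau_{\max}\to3/2$, $\sigma^2\to7/2$, and $\kappa\to2$. Thus $\Lambda/\tau_{\max}^3\to49/54$.

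For comparison, the starved-buffer protocol of [1] uses a fixed level $\mu^*-t$. As $t\downarrow0$, its loss is asymptotic to $(1-\mu^*)\kappa t$, and its delay bound [1, Theorem 5] is asymptotic to $\sigma^2/(2\tau_{\max}\kappa t)$. The following table evaluates the leading terms only. It is not based on simulations.

| Policy | Relative loss | $D$ for loss $10^{-3}$ | $D$ for loss $10^{-4}$ |
|---|---|---|---|
| Starved buffer, bound of [1] | $0.389/D$ | 389 | 3889 |
| Optimal causal | $1.718/D^2$ | 41 | 131 |
| Optimal non-causal | $0.266/D^2$ | 16 | 52 |

## VI. Conclusions

We determined the throughput cost of limiting the buffer or the delay in adaptive link selection. With non-causal CSI and slot splitting, the optimum is an integral over threshold rules. With causal CSI, a queue-dependent threshold attains the optimal inverse-square law, including its constant.

The causal results are asymptotic, and we do not obtain the causal optimum for a given small buffer or delay. Look-ahead of order between $B^2$ and $B^2\ln B$, and adaptive power allocation, are also not covered. All converses refer to the link selection model (1), rather than to arbitrary relay codes.

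## Appendix

### A. Proof of Theorem 1

The argument clips the derivative of a conjugate value function. This device is familiar from dynamic programming for total variation problems [13].

Let $\Psi_i(\mu)$ be the maximum of $\sum_{j=1}^i(b_j-\lambda Q_{j-1})+\mu Q_i$ over schedules for the first $i$ slots. It is convex and piecewise linear, and $V_i=\Psi_i(0)$. We show by induction that $\Psi_i'=q_i$ except at finitely many points. This is clear for $i=0$.

Temporarily drop the constraint on $Q_i$. Let $\Phi(x)$ be the largest value of $\sum_{j=1}^i(b_j-\lambda Q_{j-1})$ among schedules ending at $Q_i=x$. This function is concave and piecewise linear on a compact interval containing $0$. Moreover,
$$\tilde\Psi(\mu)\triangleq\max_x\{\Phi(x)+\mu x\}=\Psi_{i-1}(\mu-\lambda)+G_i(\mu).$$
For all but finitely many $\mu$, the maximizer is unique and equals $\tilde\Psi'(\mu)=\tilde q_i(\mu)$. By concavity, restoring the constraint $x\in[0,B]$ moves it to $q_i(\mu)$. Hence $\Psi_i'=q_i$.

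By (7), $q_i(\mu)=0$ for $\mu\le0$. Therefore $\Psi_i=\Phi(0)$ on $(-\infty,0]$, and $V_i$ is attained with $Q_i=0$. Conjugate duality gives $\Phi(0)=\min_\mu\tilde\Psi(\mu)$. The function $\tilde q_i$ is nondecreasing, nonpositive for $\mu\le0$, and nonnegative for $\mu>1$. Thus
$$V_i=\tilde\Psi(0)-\int_0^1\tilde q_i(\mu)^-\,d\mu=V_{i-1}+R_i-\int_0^1u_i(\mu)\,d\mu.\tag{21}$$
Since $u_i(\mu)+b_i(\mu)=R_i1\{\mu Z_i\le R_i\}$ and $R_i-R_i^2/Z_i=S_iR_i/Z_i$, this proves (9).

In the construction of Remark 2, the first $i-1$ slots attain $\Psi_{i-1}(\mu_i-\lambda)$ by induction, and slot $i$ attains $G_i(\mu_i)$. The schedule thus attains $\tilde\Psi(\mu_i)$ and is optimal among those ending at $Q_i$.

The recursion (7) is monotone in its initial state and starts from the smallest state. By stationarity, $Eb_i(\mu)$ is nondecreasing in $i$, and $Eu_i(\mu)$ decreases to a limit $\bar u(\mu)$. Hence $EV_N/N$ converges to the right side of (10), which can also be written as
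$$J(B,\lambda)=ER_i-\int_0^1\bar u(\mu)\,d\mu.\tag{22}$$
No policy has $\tau-\lambda\bar Q$ above this limit. Conversely, using an optimal schedule with an empty final queue in each block of $N$ slots achieves $EV_N/N$, with finite $\bar Q$. This proves (10). For $B=\infty$ and $\lambda=0$, the ergodic theorem gives $\bar u(\mu)=(EX_i(\mu))^-$, so (22) equals (5).

Finally, consider the set of pairs $(x,y)$ for which some policy has $\tau\ge x$ and $\bar Q\le y$. It is convex, by randomization. It contains $(E\{S_iR_i/Z_i\},0)$, at which $y<Dx$. Lagrange duality therefore gives
$$\tau_{\rm sp}(B,D)=\inf_{\nu\ge0}(1+\nu D)\,J\Big(B,\frac{\nu}{1+\nu D}\Big),$$
which is (11). ∎

### B. Proof of Lemma 1

Treat the data as a fluid served in order of arrival. Delete every bit that enters or leaves the relay in a slot with $Z_i>Z_{\max}$. The schedule stays feasible, no queue length increases, and at most $\sum_i Z_i1\{Z_i>Z_{\max}\}$ bits are lost. We can now write $a_i=(1-d_i)S_i'$ and $b_i=d_iR_i'$, where $0\le S_i'\le S_i$, $0\le R_i'\le R_i$, and $S_i'+R_i'\le Z_{\max}$.

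We round the $d_i$ by the method of Bárány and Grinberg [14]. Process the slots in order. Whenever three processed variables are fractional, their vectors $(S_i',R_i')$ are linearly dependent. Move these variables along the dependence until one becomes an integer. Integer variables are never changed again. At the end, round the remaining fractional variables, and call the result $\hat d_i$.

After slot $k$ is processed, $\sum_{i\le k}d_i(S_i',R_i')$ has its original value, and at most two of the first $k$ variables change later. Hence
$$\Big\|\sum_{i\le k}(\hat d_i-d_i)(S_i',R_i')\Big\|_1\le2Z_{\max}\qquad\text{for all }k.$$
Preload the buffer with $2Z_{\max}$ dummy bits. The rounded queue then lies in $[Q_k,Q_k+4Z_{\max}]$, and the rounded schedule delivers at least $\sum_i b_i-2Z_{\max}$ bits. Delete the dummy bits and all bits that are never delivered. This gives the required schedule. Applying it in blocks of length $N\to\infty$ proves (12). ∎

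### C. Auxiliary Results

Only policies with $\bar Q<\infty$ need be considered. Since $|EQ_i-EQ_{i-1}|\le EZ_i$, such a policy has $EQ_N=O(\sqrt N)$.

We write $\langle\xi_i\rangle$ for the limit of $N^{-1}\sum_{i=1}^NE\xi_i$ along a subsequence on which the countably many averages used below converge. Every sequence of horizons has such a subsequence, and no estimate depends on its choice. The estimates therefore apply to both limits in (2). By (14),
$$\langle\ell_i\rangle=\tau_{\max}-\langle b_i\rangle.\tag{23}$$

Asymptotic notation refers to $L\to\infty$, with $K$ and $\vartheta$ as in Section IV-B. A quantity is *negligible* if it is $O(L^{-p})$ for every $p$. Put $Y_i(t)=X_i(\mu^*+t)$, so that $H_i(t)=\int_0^tY_i(x)\,dx$. By (A2) and the monotonicity of $m$,
$$\phi(t)\triangleq EH_i(t)=\kappa t^2/2+o(t^2)\quad(t\to0),\qquad c|t|\le|m(t)|\le C|t|\quad(|t|\le1).$$

We use three standard facts, valid under (A1) because all moments of $Z_i$ are finite.

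**(F1)** *Covariance inequality* [15, Ch. 1]. If $\xi$ is determined by slots up to $j$ and the policy's randomness, and $\zeta$ by slots from $j+k$ onwards, then $|\operatorname{Cov}(\xi,\zeta)|\le C\alpha(k)^{1/2}\|\xi\|_4\|\zeta\|_4$.

**(F2)** *Maximal moment inequality* [15, Ch. 2], [16]. Let $\zeta_i$ be a function of $(i,S_i,R_i)$ with $|\zeta_i|\le Z_i$. Let $\Sigma_k$ be the sum of $k$ consecutive terms $\zeta_i-E\zeta_i$, taken forwards or backwards from a fixed slot. Then $\|\max_{k\le M}|\Sigma_k|\|_p\le C_p\sqrt M$ for every finite $p$.

**(F3)** *Functional central limit theorem* [17]. The process $M^{-1/2}\sum_{1\le i\le Mx}X_i$ converges weakly to $\sigma W(x)$ on compact intervals. By stationarity, the two-sided version also holds.

We need two consequences. First, let $|t_i|\le t\le1$ be deterministic, and put $\zeta_i=Y_i(t_i)-X_i$. Then $E|\zeta_i|=|m(t_i)|\le Ct$, and $E\zeta_i^4\le(E|\zeta_i|\,E|\zeta_i|^7)^{1/2}\le Ct^{1/2}$. Thus (F1) gives
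$$\operatorname{Var}\sum_{i=1}^M\big(Y_i(t_i)-X_i\big)\le CMt^{1/4}.\tag{24}$$
Second, for $\epsilon>0$ and $k_0\ge1$,
$$E\sup_{k\ge k_0}(|\Sigma_k|-\epsilon k)^+\le\frac{C}{\epsilon^3k_0},\qquad E\sup_{k\ge0}(|\Sigma_k|-\epsilon k)\le\frac C\epsilon.\tag{25}$$
For the first bound, apply (F2) and $(x-y)^+\le x^4/y^3$ on each range $2^jk_0\le k<2^{j+1}k_0$, and sum over $j$. For the second, take $k_0=\lceil\epsilon^{-2}\rceil$ and use (F2) for $k<k_0$.

### D. Proof of Theorem 2: Converse

Let $y:\mathbb R\to\mathbb R$ be nonincreasing and twice continuously differentiable, with $y,y',y''$ bounded. We claim that, uniformly over policies with look-ahead $n=o(L^2)$,
$$\langle\ell_i\rangle\ge\frac{\Lambda}{L^2}\Big(\big\langle-y'(Q_i/L)-y(Q_i/L)^2\big\rangle-o(1)\Big).\tag{26}$$

Put $f(q)=\sigma^2y(q/L)/(\kappa L)$, and let $F$ be an antiderivative of $f$. Then $F$ is concave, and $|f^{(j)}|\le CL^{-j-1}$ for $j=0,1,2$. Fix $\delta\in(0,1)$ and let $M=\lceil\delta L^2\rceil$. For $k\ge0$, let sums run over $k<i\le k+M$, and put $T=\sum X_i$ and $\hat t=f(Q_k+T)$. Concavity gives
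$$F(Q_{k+M})\le F(Q_k+T)+\hat t\Big(\sum\Delta_i-T\Big).$$
Combining this with (15), we obtain
$$\sum\ell_i\ge F(Q_{k+M})-F(Q_k+T)-\sum\big(H_i(\hat t)-\hat tX_i\big).\tag{27}$$

The last sum equals
$$M\phi(\hat t)+\int_0^{\hat t}\sum\big(Y_i(t)-X_i-m(t)\big)\,dt.$$
Bound the integral by the integral of the absolute value over $|t|\le C/L$. By (24), its mean absolute value is $O(L^{-1/8})$. Also $|\hat t-f(Q_k)|\le C|T|/L^2$, so (F2) gives
$$ME\phi(\hat t)=\tfrac\kappa2ME\{f(Q_k)^2\}+O(\delta^{3/2})+o(1).$$

Next, Taylor's formula and (F2) give
$$EF(Q_k+T)=EF(Q_k)+E\{f(Q_k)T\}+\tfrac12E\{f'(Q_k)T^2\}+O(\delta^{3/2}).$$
The queue $Q_k$ depends on the channel only up to slot $k+n$. Removing the first $n+K$ terms of $T$ changes it by $o(L)$ in root mean square, and the remaining terms are at least $K$ slots later. Hence (F1) gives
$$E\{f(Q_k)T\}=o(1),\qquad E\{f'(Q_k)T^2\}=\sigma^2MEf'(Q_k)+o(1).$$

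Substituting into (27), we find, uniformly in $k$,
$$E\sum\ell_i\ge E\{F(Q_{k+M})-F(Q_k)\}+ME\Big\{-\frac{\sigma^2}2f'(Q_k)-\frac\kappa2f(Q_k)^2\Big\}-C\delta^{3/2}-o(1).$$
Average over $k$. The first term on the right vanishes, because $F$ is Lipschitz and $EQ_N=o(N)$. Divide by $M$, let $L\to\infty$, and then let $\delta\to0$. This proves (26).

*Finite buffer.* Take $L=B$ and $0<\omega<\pi$. Use $y(x)=-\omega\tan(\omega(x-1/2))$ on $[0,1]$, extended to $\mathbb R$ with the required properties. On $[0,1]$ we have $-y'-y^2=\omega^2$. Letting $\omega\uparrow\pi$ gives the first lower bound in (18).

*Finite delay.* Fix $\epsilon>0$, and put $y_0(x)=(\operatorname{Ai}'/\operatorname{Ai})(x-\gamma_0+\epsilon)$ for $x>-\epsilon$. The Airy equation gives $-y_0'-y_0^2+x=\gamma_0-\epsilon$. For $x>-\gamma_0$, it also gives
$$(\operatorname{Ai}'/\operatorname{Ai})'(x)=-\operatorname{Ai}(x)^{-2}\int_x^\infty\operatorname{Ai}(t)^2\,dt.$$
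This is negative and asymptotic to $-1/(2\sqrt x)$. Choose $x_0>0$ with $|y_0'|\le\epsilon$ on $[x_0,\infty)$. Let $\chi$ be smooth, with $0\le\chi'\le1$, $\chi(x)=x$ on $[0,x_0]$, and $\chi'=0$ outside $[-\epsilon/2,x_0+1]$.

Then $y=y_0\circ\chi$ is admissible in (26). For $x>x_0$ we have $x\ge\chi(x)$ and $-y'(x)\ge0\ge-y_0'(\chi(x))-\epsilon$. Thus $-y'-y^2+x\ge\gamma_0-2\epsilon$ for all $x\ge0$. Letting $\epsilon\downarrow0$ yields
$$\langle\ell_i\rangle+\frac{\Lambda}{L^3}\langle Q_i\rangle\ge(\gamma_0-o(1))\frac{\Lambda}{L^2}.\tag{28}$$
A policy with delay at most $D$ has $\langle Q_i\rangle\le\tau_{\max}D$. With $L=3\tau_{\max}D/(2\gamma_0)$, (28) gives $\langle\ell_i\rangle\ge(\gamma_0/3-o(1))\Lambda/L^2$. This is the second lower bound in (18). ∎

### E. Proof of Theorem 2: Achievability

The first lemma is a drift identity for correlated fading. The second controls underflow and overflow.

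**Lemma 2.** *Let $B<\infty$, and let $f\in C^2[0,B]$ satisfy $|f^{(j)}|\le C\vartheta^{j+1}$ for $j=0,1,2$. Every causal policy satisfies*
$$\langle f(Q_{i-K})\Delta_i\rangle=-\frac{\sigma^2}2\langle f'(Q_i)\rangle+O\Big(\frac{K^6}{L^2}\langle|\Delta_i-X_i|\rangle+\frac{K^8}{L^3}\Big).\tag{29}$$

*Proof:* For a sequence $\xi$, put $P_i(\xi)=\xi_i^2+2\xi_i\sum_{j=1}^{K-1}\xi_{i-j}$. Expand $f$ around $Q_{i-K}$, and replace its derivative by $f'(Q_{i-2K})$. This gives
$$\int_{Q_{i-1}}^{Q_i}f(q)\,dq=f(Q_{i-K})\Delta_i+\tfrac12f'(Q_{i-2K})P_i(\Delta)+O\Big(\vartheta^3Z_i\Big(\sum_{j=0}^{2K-1}Z_{i-j}\Big)^2\Big).$$
The left side telescopes and has average zero. The remainder has mean $O(K^8/L^3)$.

Outside an event of negligible probability, $Z_{i-j}\le K$ for $0\le j<K$. By the Cauchy–Schwarz inequality, that event contributes negligibly to the means. Hence, up to a negligible term,
$$\langle|P_i(\Delta)-P_i(X)|\rangle\le4K^2\langle|\Delta_i-X_i|\rangle.$$
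By (F1), both $\operatorname{Cov}(f'(Q_{i-2K}),P_i(X))$ and $EP_i(X)-\sigma^2$ are negligible. Since $|f'|\le CK^4/L^2$, (29) follows. ∎

**Lemma 3.** *Use (17) with an arbitrary measurable function $\theta$. Let $1/L\le t\le\vartheta$ and $K/(2t)\le h<B<\infty$. If $\theta\ge t$ on $[0,h]$, then $\langle u_i\rangle$ is negligible. If $\theta\le-t$ on $[B-h,B]$, then $\langle v_i\rangle$ is negligible. Both bounds are uniform in $\theta$.*

*Proof:* Suppose $u_i>0$, so that $Q_i=0$. If the queue has never exceeded $h$, then $\sum_{j=1}^iY_j(t)\le0$. By the ergodic theorem, the probability of this tends to zero as $i\to\infty$.

Otherwise, let $k<i$ be the last slot with $Q_k>h$. There is no overflow in slots $k+1,\dots,i$, and $\mu_j\ge\mu^*+t$ for $k+K<j\le i$. Therefore
$$-h>Q_i-Q_k\ge\sum_{j=k+1}^iY_j(t)-\sum_{j=k+1}^{k+K}Z_j.$$
For fixed $k$, (F2) and Markov's inequality bound the probability of this event by $C_p\,\varrho_{i-k}^p$, where
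$$\varrho_j=\frac{\sqrt j+K}{h+jm(t)}.$$
Since $hm(t)\ge cK$ and $K/h\le2\vartheta$, we have $\varrho_j\le CK^{-1/2}$. Also $\varrho_j\le CKL/\sqrt j$. Hence, for every $p\ge4$,
$$\sum_{j\ge1}\varrho_j^p\le C_pK^{-(p-4)/2}(KL)^4.$$
Thus $\limsup_i\Pr\{u_i>0\}$ is negligible. Since $u_i\le Z_i$, so is $\langle u_i\rangle$. For overflow, apply the same argument to $B-Q_i$ and $-Y_i(-t)$. ∎

We now analyze (16). On $I$, put $z=\sigma^2\psi'/(\kappa\vartheta\psi)$ and $e=-\Lambda\psi''/\psi$. For the two designs, respectively,
$$e(q)=\frac{\pi^2\Lambda}{(L-2w)^2},\qquad e(q)=\frac{\gamma_0\Lambda}{L^2}-\frac{\Lambda(q-w)}{L^3}.$$
Extend $e$ to $[0,B]$ by these formulas. It is positive outside $I$, and $|e|\le CK/L^2=o(\vartheta^2)$. Direct differentiation gives
$$-\frac{\sigma^2}2\vartheta z'=\frac\kappa2\vartheta^2z^2+e.$$
It follows that $|z'|\le C\vartheta(1+z^2)$ and $|z''|\le C\vartheta^2(1+|z|^3)$. The derivatives of $\tanh$ decay exponentially. Thus $\theta'$ and $\theta''$ tend to zero at the zeros of $\psi$, and $\theta$ satisfies the hypotheses of Lemma 2.

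Multiply the last equation by $\operatorname{sech}^2z=1-\theta^2/\vartheta^2$ and use $|z|\le|\sinh z|$. This yields
$$-\frac{\sigma^2}2\theta'\le\frac\kappa2\theta^2+e\Big(1-\frac{\theta^2}{\vartheta^2}\Big).$$
Consequently, uniformly on $I$,
$$-\frac{\sigma^2}2\theta'-\phi(\theta)\le e+o(1)\,\theta^2.\tag{30}$$
This also holds outside $I$, where the left side is nonpositive.

By Lemma 3, $\langle u_i+v_i\rangle$ is negligible. At the lower boundary in both designs, and at the upper boundary in the buffer design, take $(t,h)=(\vartheta,w)$. At the upper boundary in the delay design, take $(t,h)=(1/L,KL/2)$. The latter choice is valid for large $L$ because $\operatorname{Ai}'(x)/\operatorname{Ai}(x)\to-\infty$. By (4), it follows that
$$\langle|\Delta_i-X_i|\rangle\le m(\vartheta)-m(-\vartheta)+\langle u_i+v_i\rangle=O(\vartheta).$$

Write $\theta_i=\theta(Q_{i-K})$. Applying (F1) under the integral in
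$$H_i(\theta_i)=\int_0^1\big(Y_i(t)1\{\theta_i>t\}-Y_i(-t)1\{\theta_i<-t\}\big)\,dt$$
shows that $EH_i(\theta_i)-E\phi(\theta_i)$ is negligible. The same holds with $\theta_i/2$ in place of $\theta_i$.

For our policy, the slack in (15) at $t=\theta_i$ is $\mu_iv_i+(1-\mu_i)u_i\le u_i+v_i$. Lemma 2 and (30) therefore give
$$\langle\ell_i\rangle\le\langle e(Q_i)\rangle+o(1)\langle\theta_i^2\rangle+O(K^8/L^3).$$
On the other hand, (4), (15), and the convexity of $H_i$ imply
$$\ell_i+u_i+v_i\ge\theta_iY_i(\theta_i)-H_i(\theta_i)\ge H_i(\theta_i)-2H_i(\theta_i/2).$$
Thus $\langle\ell_i\rangle\ge(\kappa/4-o(1))\langle\theta_i^2\rangle$, up to a negligible term. Since $e\le C/L^2$, the two bounds show that $\langle\theta_i^2\rangle=O(L^{-2})$. Hence
$$\langle\ell_i\rangle\le\langle e(Q_i)\rangle+o(L^{-2}).\tag{31}$$
For the buffer design, this proves the first relation in (18).

For the delay design, put $\hat\ell=L^2\langle\ell_i\rangle/\Lambda$ and $\hat Q=\langle Q_i\rangle/L$. For every fixed $\beta>0$, (31) and the converse (28) at scale $L/\beta$ give
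$$\hat\ell+\hat Q\le\gamma_0+o(1),\qquad \hat\ell+\beta^3\hat Q\ge\gamma_0\beta^2-o(1).\tag{32}$$
Subtract these inequalities, and let $\beta$ tend to $1$ from each side. We obtain $\hat Q\to2\gamma_0/3$ and $\hat\ell\to\gamma_0/3$. For $L=(1-\delta)\,3\tau_{\max}D/(2\gamma_0)$ and large $D$, the delay constraint therefore holds, and the loss is asymptotic to $\gamma_0\Lambda/(3L^2)$. Letting $\delta\downarrow0$ sufficiently slowly proves the second relation in (18). ∎

### F. Proof of Theorem 3

We consider the two cases $(B,\lambda)=(L,0)$ and $(B,\lambda)=(\infty,\Lambda/L^3)$. Steps 2 and 3 below prove that
$$\tau_{\max}-J(L,0)\sim\frac{\pi^2\Lambda}{6L^2},\qquad \tau_{\max}-J(\infty,\Lambda/L^3)\sim\frac{\gamma_\infty\Lambda}{L^2}.\tag{33}$$
Let $q_i^*(\mu)$ be the stationary solution of (7) obtained by starting empty in slot $-j$ and letting $j\to\infty$. Its underflow $u_i^*(\mu)$ has mean $\bar u(\mu)$. In both cases, $Eq_0^*(\mu)\le CL^3$ for $\mu\le1$. In the second case, this holds because the queue is empty at nonpositive levels.

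*Step 1: Reduction to (33).* We first show that, for every $N$,
$$EV_N\ge NJ(B,\lambda)-C\ln L.\tag{34}$$
The difference $u_i(\mu)-u_i^*(\mu)$ is nonnegative and vanishes for $\mu\le i\lambda$. By (21), (22), and a change of variables,
$$NJ(B,\lambda)-EV_N\le\int_0^1E\sum_{i\ge1}\big(u_i(\mu+i\lambda)-u_i^*(\mu+i\lambda)\big)\,d\mu.$$
The sum compares two queues with the same input, started at $0$ and at $q_0^*(\mu)$. Their gap never grows, and each excess underflow reduces it by at least that amount. The sum is therefore at most
$$q_0^*(\mu)\le\sup_{k\ge0}\sum_{i=1-k}^0X_i(\mu).$$
Moreover, the two queues coincide once the lower one is full. Until then, the lower queue is reflected only at zero. So the sum is also at most $\sup_{k\ge0}\{-\sum_{i=1}^kX_i(\mu)\}$.

Use the first bound for $\mu<\mu^*$ and the second for $\mu>\mu^*$. By (25) and the bound on $Eq_0^*$, the integrand is at most $C\min\{L^3,|\mu-\mu^*|^{-1}\}$. This proves (34).

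Now use optimal schedules in blocks of $N=\min\{n,\lceil L^3\rceil\}$ slots. Round them by Lemma 1, with $Z_{\max}$ a sufficiently large multiple of $\ln L$. The resulting policy has look-ahead at most $n$ and needs $O(\ln L)$ additional buffer space. It satisfies
$$\tau-\lambda\bar Q\ge J(B,\lambda)-O\big(N^{-1}\ln L+L^{-3}\ln L\big)=J(B,\lambda)-o(L^{-2}).$$
Conversely, every policy satisfies $\langle b_i\rangle-\lambda\langle Q_i\rangle\le J(B,\lambda)$. The first relation in (19) now follows from (33), since a change of $O(\ln L)$ in the buffer size does not affect the leading term. The second follows by the arguments after (28) and (32), with $\gamma_\infty$ in place of $\gamma_0$.

*Step 2: Finite buffer.* Let $\bar v(\mu)$ be the overflow rate of the threshold rule with fixed level $\mu$. By (4), $\bar v(\mu)-\bar u(\mu)=EX_i(\mu)$. Also,
$$\int_0^{\mu^*}EX_i(\mu)\,d\mu=\tau_{\max}-ER_i.\tag{35}$$
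Thus (22) becomes
$$\tau_{\max}-J(L,0)=\int_0^{\mu^*}\bar v(\mu)\,d\mu+\int_{\mu^*}^1\bar u(\mu)\,d\mu.\tag{36}$$
By Lemma 3 with $(t,h)=(K/L,L/2)$, the levels with $|\mu-\mu^*|\ge K/L$ contribute negligibly.

Consider $\mu=\mu^*+t$ with $0<t\le K/L$. Put $m=m(t)$, $\eta=2m/\sigma^2$, and
$$f(q)=\frac{1-\exp(-\eta q)}{\eta L^2}.$$
This function satisfies the hypotheses of Lemma 2, and
$$f(0)=0,\qquad f(L)\ge\frac c{KL},\qquad mf+\frac{\sigma^2}2f'=\frac{\sigma^2}{2L^2}.$$
We have $\Delta_i=Y_i(t)+u_i-v_i$, so $\langle|\Delta_i-X_i|\rangle\le m+\bar u+\bar v=2\bar v$. Underflow implies $Q_i=0$, and overflow implies $Q_i=L$. Outside an event of negligible probability, $|f(Q_{i-K})-f(Q_i)|\le K^2/L^2$. Together with (F1), this gives, up to a negligible term,
$$\langle f(Q_{i-K})\Delta_i\rangle=m\langle f(Q_i)\rangle-f(L)\bar v+O(K^2\bar v/L^2).$$
Comparison with (29) yields
$$f(L)\bar v=\frac{\sigma^2}{2L^2}+O\Big(\frac{K^6\bar v}{L^2}+\frac{K^8}{L^3}\Big).$$
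Hence $\bar v=m(1-\exp(-\eta L))^{-1}(1+O(K^8/L))$, where the main term is $O(K/L)$. Uniformly in $t$, we conclude that
$$\bar u=\bar v-m=\frac{m}{\exp(2mL/\sigma^2)-1}+O(K^9/L^2).$$

The error integrates to $O(K^{10}/L^3)=o(L^{-2})$. Substitute $t=x/L$ in the main term. Since $Lm(x/L)\ge cx$, dominated convergence gives
$$L^2\int_{\mu^*}^1\bar u(\mu)\,d\mu\to\int_0^\infty\frac{\kappa x\,dx}{\exp(2\kappa x/\sigma^2)-1}=\frac{\pi^2\Lambda}{12}.$$
For $t<0$, repeat the argument with $\eta=2|m|/\sigma^2$ and the test function $-f(L-q)$. This gives the same limit for the first integral in (36), and proves the first relation in (33).

*Step 3: Finite delay.* Let $B=\infty$ and $\lambda=\Lambda/L^3$. For $\nu\in[0,1)$, put $\mu_k=\mu^*+\lambda(k-\nu)$. Define a two-sided walk by $T_0=0$ and $T_k-T_{k-1}=X_k(\mu_k)$.

Let $k_1$ be the last index with $\mu_{k_1}\le0$. The queue $q_k^*(\mu_k)$ is empty at $k_1$ and is afterwards reflected only at zero. Its total underflow is therefore
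$$\sum_{k>k_1}u_k^*(\mu_k)=T_{k_1}-\min_{k\ge k_1}T_k.$$
The increments up to $k_1$ are nonpositive, so the minimum may be taken over all of $\mathbb Z$. The increments at levels above $1$ are nonnegative and cause no underflow.

Take expectations and integrate with respect to $\lambda\,d\nu$. The left side becomes $\int_0^1\bar u(\mu)\,d\mu$. By (35), the term $T_{k_1}$ gives $ER_i-\tau_{\max}$. Hence (22) yields the exact identity
$$\tau_{\max}-J(\infty,\lambda)=\lambda\int_0^1E\max_{k\in\mathbb Z}(-T_k)\,d\nu.\tag{37}$$

Let $T_k^0$ be the two-sided walk with increments $X_k$ and $T_0^0=0$. The difference $T_k-T_k^0$ is nondecreasing in $|k|$ on each side of zero. At $k=\lfloor L^2x\rfloor$, its mean is
$$\kappa\lambda k^2/2+o(L)=L\sigma^4x^2/4+o(L),$$
and its variance is $o(L^2)$ by (24). By monotonicity, after division by $L$ it converges in probability uniformly on compact sets of $x$. Together with (F3), this gives
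$$L^{-1}T_{\lfloor L^2x\rfloor}\Rightarrow\sigma W(x)+\sigma^4x^2/4.$$

Fix $x_0\ge1$ and put $k_0=\lceil x_0L^2\rceil$. By (F2), $L^{-1}\max_{|k|\le k_0}(-T_k)$ has a bounded second moment, so its mean converges to that of the limit. For $|k|\ge k_0$ and large $L$, the monotonicity of $m$ gives $ET_k\ge c\lambda k_0|k|$. Hence (25) gives
$$E\sup_{|k|\ge k_0}(-T_k)^+\le CL/x_0^4.$$
These bounds are uniform in $\nu$. Letting $L\to\infty$ and then $x_0\to\infty$, we obtain
$$L^{-1}E\max_k(-T_k)\to E\max_x\{\sigma W(x)-\sigma^4x^2/4\}=\gamma_\infty.$$
Dominated convergence in (37) proves the second relation in (33). ∎
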